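\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The sharp condition for stable ODE-type blowup]{The sharp condition on the wave speed for stable ODE-type blowup in a class of quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_t^2\Phi-W(\partial_t\Phi)\Delta\Phi=F(\partial_t\Phi)$ in any dimension and without symmetry, where $F(y)=y^p$ for large $y$ and $p>1$. Speck proved that ODE-type blowup is stable when $p=2$ and $W$ belongs to a class of weights that decay at least like $1/y$. Assuming only that $yW'/W$ is bounded above, we find a necessary and sufficient condition on $W$ for all slowly varying data with a positive maximum to produce ODE-type blowup. For $W=(1+y)^m$ the condition is $m\le p-1$, so the wave speed may diverge at the singularity. We obtain the optimal rate of convergence to the ODE, which is logarithmic at the endpoint. Slightly beyond the endpoint, an open set of data blows up in a different way. For bounded $W$ we follow the solution up to a $C^2$ spacelike singular hypersurface, confirming a conjecture of Speck. The proof uses $\partial_t\Phi$ as the time coordinate. The transformed equations have exact solutions that are quadratic in space, and a Riccati equation for their Hessians determines the threshold.
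\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A wave equation with a superlinear source has spatially constant solutions that blow up. One would like to know when the underlying ODE also governs the singularities of nearby solutions. For a quasilinear equation, the answer must depend on what happens to the wave speed at the singularity. We determine this dependence for a family of equations that includes
\begin{equation}\label{model}
\partial_t^2\Phi-(1+\partial_t\Phi)^m\Delta\Phi=(\partial_t\Phi)^2 .
\end{equation}
Speck \cite{Sp} proved that the blowup of $\Phi=-\log(T-t)$ is stable when $m$ is a negative integer, and for a class of weights with similar decay. The vanishing of the wave speed is essential to his argument. We show that stability holds for every real $m\le1$ and fails for every $m>1$.

\subsection{Paper outline}
Section \ref{S2} introduces the variables and their evolution equations. Section \ref{S3} contains the data and bootstrap assumptions. Sections \ref{S4} and \ref{S5} derive the energy identity and the a priori estimates, and Section \ref{S6} supplies the local theory. The main theorem is proved in Section \ref{S7}, and its sharpness in Section \ref{S8}.

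\subsection{The equations}\label{SS:class}
Let $n\ge1$, $p>1$ and $a=1/(p-1)$. We consider
\begin{equation}\label{wave}
\partial_t^2\Phi-W(\partial_t\Phi)\Delta\Phi=F(\partial_t\Phi),\qquad(\Phi,\partial_t\Phi)|_{t=0}=(\Phi_0,v_0),
\end{equation}
on $\R^{1+n}$. The functions $W$ and $F$ are smooth on an interval $J=(y_-,\infty)$ containing $0$. We assume that $W>0$, $F\ge0$, $F(0)=0$, $F>0$ on $(0,\infty)$, and $F(y)=y^p$ for $y\ge1$. Our standing assumption on the weight is that, for some $\kappa\ge p-1$,
\begin{equation}\label{onesided}
yW'(y)\le\kappa W(y)\quad\text{for all large }y.
\end{equation}
No bound is imposed on higher derivatives of $W$ at infinity. We fix an integer
\begin{equation}\label{N}
N>\frac n2+1+\frac\kappa{p-1}.
\end{equation}
Write $v=\partial_t\Phi$ and $h=\Delta\Phi$, and let $T_*$ be the lifespan of the solution. Where $v\ge1$, we measure the deviation from the ODE by
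\[
\E=\frac{W(v)|h|}{F(v)}+\frac{W(v)|\nabla v|^2}{F(v)^2}.
\]
The first term equals $|\partial_tv/F(v)-1|$. The second is the squared relative change of $v$ over the distance that a wave travels in the ODE time $v/F(v)$.

\begin{definition}
The solution has \emph{ODE-type blowup} if $T_*<\infty$, $v$ is unbounded above on $[0,T_*)\times\R^n$, and $\sup_{\{v\ge y\}}\E\to0$ as $y\to\infty$.
\end{definition}

The quantity that decides stability is the function $\omega$ defined by
\begin{equation}\label{omega}
\Lambda(y)=1+\int_1^y\frac{W}{F},\qquad\omega(y)=\frac{y\Lambda'(y)}{\Lambda(y)}=\frac{yW(y)}{F(y)\Lambda(y)}\qquad(y\ge1).
\end{equation}

\subsection{Summary of the results and of the proof}
Precise statements are given in Theorems \ref{main} and \ref{sharp}.

\begin{theorem}[\textbf{The criterion for stability}, rough version]\label{rough}
Under the assumptions of Subsection \ref{SS:class}, the following are equivalent.
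\begin{enumerate}
\item $\omega(y)\to0$ as $y\to\infty$.
\item ODE-type blowup occurs for all compactly supported data such that $\max v_0>0$ and such that $\nabla v_0$ and $\Delta\Phi_0$ are small enough in uniformly local $H^{N-1}$. The required smallness depends on the range of $v_0$.
\end{enumerate}
In that case $\E\lesssim\omega(v)$ where $v$ is large, this bound is optimal, and $\max v(t,\cdot)\sim(a/(T_*-t))^a$ as $t\uparrow T_*$. If $W$ is bounded on $[1,\infty)$, the solution extends up to a $C^2$ spacelike hypersurface, at every point of which it blows up.
\end{theorem}

\begin{remark}[\textbf{Examples}]
For $W=(1+y)^m$ one has, as $y\to\infty$,
\[
\omega\asymp y^{m-p+1}\ \ (m<p-1),\qquad\omega\asymp\frac1{\log y}\ \ (m=p-1),\qquad\omega\to m-p+1\ \ (m>p-1).
\]
More generally, $\limsup yW'/W\le p-1$ implies $\omega\to0$. Indeed, let $D=yW/F$ and $\theta>0$. Then $D(y')\ge(y'/y)^\theta D(y)$ for $y_\theta\le y'\le y$, with $y_\theta$ large. Hence $\Lambda(y)\ge\theta^{-1}(1-o(1))D(y)$, and $\limsup\omega\le\theta$.
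\end{remark}

\begin{remark}[\textbf{Comparison with} \cite{Sp}]
In \cite{Sp}, $n=3$, $p=2$ and $\partial\Phi\in H^5$. The weight is nonincreasing on $[0,\infty)$, it satisfies $W\lesssim|W'|^{1/2}$ on $[1,\infty)$, and $(1+y)W$ has five bounded derivatives with respect to $1/(1+y)$. Monotonicity alone gives \eqref{onesided} with $\kappa=1$ and gives $\omega\to0$. We may then take $N=4$, and the data of \cite{Sp} satisfy our hypotheses.

Speck also introduces the integrating factor $\mathcal I=\exp(-\int_0^tv)$ and conjectures that $\{\mathcal I=0\}$ is part of the blowup surface \cite[\S1.4]{Sp}. Theorem \ref{main}(4) proves this. We do not reprove his Sobolev bounds for $\mathcal I\partial\Phi$, which use his special weights.
\end{remark}

\begin{remark}[\textbf{What remains open}]
There is a constant $\omega_0>0$ such that, when $0<\limsup\omega<\omega_0$, an open set of data has blowup that is not of ODE type. For larger $\omega$ we disprove statement (2) of Theorem \ref{rough} by explicit data, and we do not determine the generic behavior. We do not know how far \eqref{onesided} can be relaxed.
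\end{remark}

The proof has three ideas. The first is to write the level sets of $v$ as graphs $t=\T(y,x)$ and to use $y=v$ as the time variable. Then $W$ and $F$ depend only on the independent variable, so spatial derivatives never fall on them.

The second is that the new equations preserve the class of functions $\T$ that are quadratic in $x$. We show that the deviation from this class decays in suitable similarity variables. The Hessian then obeys, to leading order,
\[
\partial_y\nabla^2\T=-2\,\frac WF\,(\nabla^2\T)^2 .
\]
Its positive eigenvalues are therefore of size $1/\Lambda$ at most, and they contribute a term of size $\omega$ to $\E$.

The gradient of $\T$ and the negative eigenvalues of its Hessian can both grow under the evolution. The third idea is to control them geometrically. If either were too large, the level set would descend to a point from which the solution blows up before the current time. This argument needs no assumption on the structure of the blowup set.

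\subsection{Earlier work}
John \cite{Jo} proved that nontrivial smooth compactly supported solutions of $\partial_t^2\Phi-\Delta\Phi=(\partial_t\Phi)^2$ in three dimensions blow up. His proof does not describe the singularity. The closest result to ours is Speck's theorem \cite{Sp}, whose data regime we adopt.

Later constructive work on derivative nonlinearities concerns $W\equiv1$. In one dimension, Sasaki \cite{Sa} proved that the blowup curve is $C^1$ for a class of large data. Ghoul, Liu and Masmoudi \cite{GLM} found stable logarithmic profiles for the source $(\partial_x\Phi)^2$. Gough \cite{Go} and Liu and Raees \cite{LR} treated the source $(\partial_t\Phi)^2$, also in one dimension, and \cite{LR} includes the stability of the ODE solution in a backward cone. Del Pino, Gough and Musso \cite{DGM} constructed radially stable blowup on a sphere for the source $|\nabla\Phi|^2$, and note that their method extends to $(\partial_t\Phi)^2$. We know of no earlier result for \eqref{wave} in which the wave speed is unbounded.

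For sources depending on $\Phi$ itself, stability of ODE blowup is known in backward cones; see Ostermann \cite{Os} and its references. Stability of the singular surface was proved by Kichenassamy \cite{Ki} for $e^\Phi$ and by Kadar and Li \cite{KL} for all powers.

Several of our tools are borrowed. The change of variables is a partial hodograph--Legendre transform, classical in free boundary problems \cite{KN}. Coordinates adapted to the singularity are central in \cite{Ki,KL}. The decay of high derivatives in similarity variables is a standard device, used for instance in \cite{Os}. Lemma \ref{glaeser} is a variant of Glaeser's inequality \cite{Gl}. The Riccati law at $m=p-1$ parallels the logarithmic correction for the semilinear heat equation \cite{BK,MZ}.

\subsection{Notation}
Constants $C$, and those implicit in $O(\cdot)$, depend only on $n,p,\kappa,N$. Constants $C_*$, and those implicit in $O_*(\cdot)$, may also depend on $F$, $W$ and the parameters $M,\mathcal K,A_*,\bar T$ introduced below. They never depend on $\epsilon$. The symbol $\nabla$ denotes spatial derivatives in the coordinates in use. We call $(v,h)$ classical if $v\in C^2$ and $h\in C^1$.

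\section{Setup and evolution equations}\label{S2}

\subsection{Quantities built from the weight}
Let $\delta>0$ be a small constant depending only on $n,p,\kappa,N$. It is fixed by finitely many requirements below. Put $\omega_0=\delta^3$ and $\eta=a\omega_0$. Through Section \ref{S7} we assume
\begin{equation}\label{small}
\limsup_{y\to\infty}\omega(y)<\omega_0 .
\end{equation}
Let $w(y)=\int_y^\infty1/F$, so that $w(y)=ay^{1-p}$ for $y\ge1$. Fix a large $M$ such that $w(M)\le\frac12$ and such that \eqref{onesided} and $\omega\le\omega_0$ hold for $y\ge M$. We parametrize $y\ge M$ by $y=Me^{as}$, $s\ge0$, and regard functions of $y$ as functions of $s$. Set
\[
d=\frac\omega{\omega_0}\in(0,1],\qquad\lambda=(\omega_0\Lambda w)^{1/2},\qquad\nu=\frac{1-\eta d}2,\qquad K=a\kappa-1\ge0.
\]
From \eqref{onesided} and \eqref{omega} we obtain
\begin{equation}\label{scales}
w_s=-w,\qquad\Lambda_s=\eta d\Lambda,\qquad\lambda_s=-\nu\lambda,\qquad W=\frac{ad\lambda^2}{w^2},\qquad d_s\le Kd.
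\end{equation}
Condition \eqref{N} reads $N>n/2+2+K$. In particular $2N-n\ge5$.

\subsection{The level-set equations}
Equation \eqref{wave} is equivalent to
\begin{equation}\label{vh}
\partial_tv=W(v)h+F(v),\qquad\partial_th=\Delta v .
\end{equation}
Where $\partial_tv>0$, define functions $\T$ and $G$ of $(y,x)$ by
\[
v(\T(y,x),x)=y,\qquad G=\frac{|\nabla v|^2}{\partial_tv}-h .
\]

\begin{lemma}[\textbf{Evolution of the level sets}]\label{hodo}
A classical pair $(v,h)$ with $\partial_tv>0$ solves \eqref{vh} if and only if
\begin{equation}\label{H}
\big(F(y)-W(y)G\big)\T_y=1-W(y)|\nabla\T|^2,\qquad G_y=\Delta\T .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tv=1/\T_y$, $\nabla v=-\nabla\T/\T_y$ and $h=|\nabla\T|^2/\T_y-G$. Substitution shows that the first equations of \eqref{vh} and \eqref{H} are equivalent. For any $C^1$ vector field $P$, the chain rule gives
\[
\T_y(\partial_th-\dv P)=\partial_y(h+P\cdot\nabla\T)-\dv(\T_yP),
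\]
with derivatives in $(t,x)$ on the left and in $(y,x)$ on the right. For $P=\nabla v$ the right side is $\Delta\T-G_y$.
\end{proof}

\subsection{The rescaled variables}
Define
\[
\xi=\frac\lambda w\nabla\T,\qquad B=\omega_0\Lambda\nabla^2\T,\qquad\gamma=\frac{\omega_0\Lambda G}y,\qquad Q=\frac{1-ad|\xi|^2}{1-d\gamma}.
\]
Then $W|\nabla\T|^2=ad|\xi|^2$ and $WG/F=d\gamma$. The first equation of \eqref{H} becomes
\begin{equation}\label{Ts}
\T_s=wQ,\qquad\text{equivalently}\qquad\partial_tv=F(v)/Q.
\end{equation}
Thus $\E=|Q^{-1}-1|+ad|\xi|^2Q^{-2}$. Whenever $d(|\gamma|+|\xi|^2)$ is small,
\begin{equation}\label{Ecomp}
C^{-1}d(|\gamma|+|\xi|^2)\le\E\le Cd(|\gamma|+|\xi|^2).
\end{equation}

Given a center $x_0$, let $z=(x-x_0)/\lambda$ and $u=\T/w$. In the coordinates $(s,z)$ we have $\nabla u=\xi$ and $\nabla^2u=B$. With $L=\partial_s+\nu z\cdot\nabla$, system \eqref{H} becomes
\begin{equation}\label{sim}
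Lu=u+Q,\qquad L\gamma=a\Delta u-(a-\eta d)\gamma .
\end{equation}
We study \eqref{sim} on the ball $\BB=\{|z|\le R\}$, where $R=8(1+\sqrt a)$. It corresponds to the \emph{cone} $|x-x_0|\le R\lambda(s)$.

\section{Data and bootstrap assumptions}\label{S3}

\subsection{The data}
Fix a compact interval $\mathcal K\subset J$, a positive $A_*\in\mathcal K$, and a time $\bar T\ge2+\int_{A_*}^\infty1/F$. Enlarge $M$ so that $M\ge2\max\mathcal K+4$. We consider compactly supported data $(\Phi_0,v_0)\in H^{N+1}\times H^N$ such that
\begin{equation}\label{data}
\begin{gathered}
v_0(\R^n)\subset\mathcal K,\qquad\max v_0\ge A_*,\\
\sup_{x\in\R^n}\Big(\|\nabla v_0\|_{H^{N-1}(B_1(x))}+\|\Delta\Phi_0\|_{H^{N-1}(B_1(x))}\Big)\le\epsilon .
\end{gathered}
\end{equation}
The parameter $\epsilon$ is chosen last and is as small as needed. The strict versions of these conditions are open. They hold for $(0,\phi(\ell x))$ when $\ell$ is small and $\phi\in C_c^\infty$ has suitable range.

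The blowup time predicted by the ODE is $\mathring T(x)=\int_{v_0(x)}^\infty1/F$, which is infinite if $v_0(x)\le0$. We put $\mathring T_*=\min\mathring T\le\bar T-2$.

\subsection{Bootstrap assumptions in a cone}
Let $\|\cdot\|$ be the norm of $L^2(\BB)$ and let $\langle\cdot\rangle$ be the mean over $\BB$. Write $\bar B=\langle B\rangle$ and $\bar\gamma=\langle\gamma\rangle$. The distance from the quadratic class is measured by
\[
X(s)^2=\|\nabla^3u\|_{H^{N-3}(\BB)}^2+\|\nabla\gamma\|_{H^{N-3}(\BB)}^2+d\|\nabla^{N-1}\gamma\|^2 .
\]

\begin{definition}
A solution $(u,\gamma)$ of \eqref{sim}, continuous in $s$ with values in $H^N(\BB)\times H^{N-1}(\BB)$, is \emph{admissible} if
\[
X\le\delta\qquad\text{and}\qquad\big(\sqrt d\,|\xi|+|B|+|\gamma|\big)\big|_{z=0}\le2\delta .
\]
\end{definition}

Put $\zeta=\sqrt d\,\nabla u$ and $\mu=d\gamma$. Since $N-2>n/2$, the Poincar\'e and Sobolev inequalities give
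\begin{equation}\label{osc}
\|B-\bar B\|_{H^{N-2}\cap L^\infty}+\|\gamma-\bar\gamma\|_{H^{N-2}\cap L^\infty}+\|\nabla\mu\|_{H^{N-2}\cap L^\infty}\le CX .
\end{equation}
An admissible solution therefore satisfies, on all of $\BB$,
\begin{equation}\label{ball}
|\zeta|+|B|+|\gamma|+|\nabla\mu|\le C\delta .
\end{equation}

\section{The energy identity}\label{S4}

In this section and the next, $(u,\gamma)$ is admissible. We compute as if it were smooth. The resulting integral inequalities follow at the stated regularity by the usual mollification argument. Define
\[
\rho=\frac{1-ad|\xi|^2}{(1-d\gamma)^2}=1+O(\delta),\qquad b=\frac{2ad\,\xi}{1-d\gamma}=O(\delta).
\]

\begin{lemma}[\textbf{Derivatives of the nonlinearity}]\label{nonlin}
For $3\le|\alpha|\le N$,
\begin{equation}\label{dQ}
\partial^\alpha Q=d\rho\,\partial^\alpha\gamma-b\cdot\nabla\partial^\alpha u+r_\alpha,\qquad\|r_\alpha\|\le C\delta X.
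\end{equation}
Moreover,
\begin{gather}
\Big\|\nabla^2Q+\frac{2ad}{1-d\bar\gamma}\bar B^2\Big\|\le CX,\label{d2Q}\\
|\nabla\rho|+|\nabla b|\le C\delta,\qquad L(d\rho)\le(K+C\delta)d\rho .\label{Lrho}
\end{gather}
\end{lemma}

\begin{proof}
Write $Q=(1-a|\zeta|^2)/(1-\mu)$. The displayed terms in \eqref{dQ} are those in which all derivatives fall on one factor. Each other term is a bounded coefficient times a product of at least two derivatives of $\zeta$ or $\mu$. In such a product, at most $N-2$ further derivatives fall on $\nabla\zeta$ and $\nabla\mu$. We use the standard estimate
\[
\Big\|\prod_j\partial^{\alpha_j}f_j\Big\|\le C\prod_j\|f_j\|_{H^{N-2}(\BB)}\qquad\text{if }\sum_j|\alpha_j|\le N-2 .
\]
Both $\nabla\zeta$ and $\nabla\mu$ are $O(\delta)$ in $H^{N-2}$. Since $Q$ is quadratic in $\zeta$ and $|\alpha|\ge3$, each product contains either a derivative of $\mu$ or a derivative of $\zeta$ of order at least two. In the second case we may replace $\nabla\zeta$ in that factor by $\nabla\zeta-\langle\nabla\zeta\rangle$. By \eqref{osc}, this one factor contributes $CX$, which proves \eqref{dQ}.

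For two derivatives, the only term without such a factor is $-2adB^2/(1-\mu)$. Together with \eqref{osc}, this gives \eqref{d2Q}.

The first bound in \eqref{Lrho} follows from \eqref{ball}. For the second, regard $d\rho$ as a function of $(d,\xi,\gamma)$. Its partial derivative in $d$ is $1+O(\delta)>0$, and $d_s\le Kd$. The remaining terms of $L(d\rho)$ are bounded by $Cd\,(d|\xi||L\xi|+|L\gamma|)$. This is $O(\delta d)$, because $L\xi=(1-\nu)\xi+\nabla Q$ and both $\nabla Q$ and $L\gamma$ are $O(\delta)$.
\end{proof}

Commuting \eqref{sim} with $\partial^\alpha$ gives
\begin{equation}\label{comm}
\begin{aligned}
L\partial^\alpha u&=(1-|\alpha|\nu)\partial^\alpha u+\partial^\alpha Q,\\
L\partial^\alpha\gamma&=-(|\alpha|\nu+a-\eta d)\partial^\alpha\gamma+a\Delta\partial^\alpha u .
\end{aligned}
\end{equation}
For $|\alpha|=N-1$, let $U=\nabla\partial^\alpha u$, $Z=\partial^\alpha\gamma$ and $e_\alpha=a|U|^2+d\rho Z^2$. Define $E$ by $E^2=\sum_\alpha\int_\BB e_\alpha$. It is comparable to $\|\nabla^Nu\|+\sqrt d\|\nabla^{N-1}\gamma\|$.

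\begin{lemma}[\textbf{Top-order energy}]\label{energy}
We have $(E^2)'\le-\frac13E^2+C\delta XE$.
\end{lemma}

\begin{proof}
Let $r$ be the vector of remainders in \eqref{dQ} for $\nabla\partial^\alpha Q$. From \eqref{comm},
\begin{align*}
\partial_se_\alpha+\dv\big(\nu ze_\alpha-2ad\rho ZU+a|U|^2b\big)
={}&-\big((2N-n)\nu-2\big)a|U|^2\\
&-\big((2N-n-2)\nu+2a-2\eta d\big)d\rho Z^2+L(d\rho)Z^2\\
&+2aU\cdot r-2adZU\cdot\nabla\rho+a|U|^2\dv b .
\end{align*}
The outward flux on $\partial\BB$ is at least
\begin{equation}\label{flux}
\big(\nu R-\sqrt{ad\rho}-|b|\big)e_\alpha\ge0 ,
\end{equation}
since $\nu R\ge2+2\sqrt a$. We have $(2N-n)\nu-2\ge\frac12-C\delta$. By \eqref{Lrho} and $N>n/2+2+K$, the second line is at most $-(1-C\delta)d\rho Z^2$. The third line is at most $2a|U||r|+C\delta e_\alpha$. Integrate over $\BB$ and sum over $\alpha$.
\end{proof}

\section{A priori estimates}\label{S5}

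\begin{proposition}[\textbf{Convergence to the quadratic class}]\label{apriori}
Let $(u,\gamma)$ be admissible on $[0,s_1]$. Then
\begin{gather}
X(s)\le CX(0)e^{-s/8},\label{decay}\\
\bar B'=\eta d\bar B-\frac{2ad}{1-d\bar\gamma}\bar B^2+O(X),\qquad\bar\gamma'=a\tr\bar B-(a-\eta d)\bar\gamma+O(X).\label{means}
\end{gather}
With $\epsilon_1=X(0)+|\bar B(0)|+|\bar\gamma(0)|$, the following hold on $\BB$:
\begin{gather}
B\le(\omega_0+C\epsilon_1)\Id,\qquad|\gamma|\le C\epsilon_1+C\sup_{s'\le s}|B(s',0)|,\label{upper}\\
|B|+|\gamma|\le C\epsilon_1\exp\Big(C\delta\int_0^sd\Big).\label{growth}
\end{gather}
\end{proposition}

\begin{proof}
Let $Y=\|\nabla^{N-2}\gamma\|$. Multiply the second equation of \eqref{comm}, with $|\alpha|=N-2$, by $\partial^\alpha\gamma$ and integrate. Since $(2N-4-n)\nu\ge\nu$, we get
\[
(Y^2)'\le-\tfrac13Y^2+CEY.
\]
For $3\le k\le N-1$, let $P_k=|\langle\nabla^ku\rangle|$ and $\Gamma_k=|\langle\nabla^{k-2}\gamma\rangle|$. Averaging \eqref{comm} and using \eqref{dQ} gives, almost everywhere,
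\begin{align*}
P_k'&\le-\tfrac16P_k+C\|\nabla^{k+1}u\|+Cd\|\nabla^k\gamma\|+C\delta X,\\
\Gamma_k'&\le-\tfrac16\Gamma_k+C\|\nabla^{k-1}\gamma\|+C\|\nabla^ku\| .
\end{align*}
List these quantities in the order
\[
(\mathsf x_1,\mathsf x_2,\dots)=(E,\,Y,\,P_{N-1},\,\Gamma_{N-1},\,\dots,\,P_3,\,\Gamma_3).
\]
By repeated use of Poincar\'e's inequality, their sum is comparable to $X$. For the same reason, each norm on the right of the inequalities for $P_k$ and $\Gamma_k$ is bounded by earlier members of the list. With Lemma \ref{energy}, this yields
\[
\mathsf x_j'\le-\tfrac16\mathsf x_j+C\sum_{i<j}\mathsf x_i+C\delta X .
\]
Choose $\theta>0$ small in terms of $C$, and then $\delta$ small in terms of $\theta$. The sum $\mathsf X=\sum_j\theta^j\mathsf x_j$ then satisfies $\mathsf X'\le-\mathsf X/8$. This proves \eqref{decay}.

Equations \eqref{means} follow by averaging \eqref{comm} and using \eqref{d2Q}, since $1-2\nu=\eta d$. The largest eigenvalue $\beta_+$ of $\bar B$ is Lipschitz and satisfies
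\[
\beta_+'\le ad\,\beta_+(\omega_0-\beta_+)+CX .
\]
The first term is nonpositive when $\beta_+\ge\omega_0$, and $\int X\le C\epsilon_1$. Hence $\beta_+\le\omega_0+C\epsilon_1$. Since $a-\eta d\ge a/2$, we also have $|\bar\gamma(s)|\le C\epsilon_1+C\sup_{[0,s]}|\bar B|$. Finally $|\bar B|'\le C\delta d|\bar B|+CX$. Gronwall's inequality and \eqref{osc} now give \eqref{upper} and \eqref{growth}.
\end{proof}

The proposition gives no uniform improvement for $\xi$ or for the negative part of $B$. These are handled by the next lemma.

\begin{lemma}[\textbf{Functions of bounded depth}]\label{glaeser}
Let $\Omega\subset\R^n$ be open. Suppose that $f\in C^2(\Omega)$, that $-2\le f<0$, and that $f\to0$ at $\partial\Omega$.
\begin{enumerate}
\item If $\nabla^2f\le\beta\,\Id$ in $\Omega$ with $\beta>0$, then $|\nabla f|^2\le4\beta$.
\item If $|\nabla^2f(z)-\nabla^2f(z')|\le\theta\le1$ for all $z,z'\in\Omega$ with $|z-z'|\le1$, then $\nabla^2f\ge-C\theta^{2/3}\Id$.
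\end{enumerate}
\end{lemma}

\begin{proof}
A segment that starts at $z\in\Omega$ and along which $f\le f(z)$ cannot reach $\partial\Omega$.

For (1), move from $z$ in the direction $-\nabla f(z)$ for a distance $|\nabla f(z)|/\beta$. By Taylor's formula, $f\le f(z)$ on the way, and $f$ drops by at least $|\nabla f(z)|^2/(2\beta)$. The drop is at most $2$.

For (2), let $\mathbf e$ be a unit eigenvector of $\nabla^2f(z)$ with eigenvalue $-m<0$, oriented so that $\partial_{\mathbf e}f(z)\le0$. At distance $r$ along this ray, $\partial_{\mathbf e}^2f\le-m+\theta(1+r)$. If $m\ge2\theta(1+\sqrt{8/m})$, then $f(z+r\mathbf e)\le f(z)-mr^2/4$ up to $r=\sqrt{8/m}$. This contradicts $f\ge-2$. Thus $m<2\theta(1+\sqrt{8/m})$, and so $m\le C\theta^{2/3}$.
\end{proof}

\section{Local well-posedness and continuation}\label{S6}

We use the standard theory of quasilinear symmetrizable hyperbolic systems \cite{Ka}, \cite[Chapter 2]{Ma}. For $k>n/2+1$, it gives local existence, uniqueness and continuous dependence for $H^k$ perturbations of a spatially constant solution, as long as the values stay in the region of hyperbolicity. Perturbations of size $\epsilon$ exist and remain of size $O_*(\epsilon)$ on any fixed compact time interval on which the constant solution exists.

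Apply this to $(v,\nabla v,h)$ with $k=N-1$. We obtain a maximal classical solution $(v,h)\in C([0,T_*);H^N\times H^{N-1})$ of \eqref{vh}. It satisfies the following continuation criterion:
\begin{equation}\label{cont}
\begin{gathered}
\text{if $v$ stays in a compact subset of $J$ and $\nabla v$, $h$ stay bounded,}\\
\text{then $T_*=\infty$.}
\end{gathered}
\end{equation}
Indeed, the coefficients depend only on $v$. Moser's inequalities bound the commutators by a multiple of $\|\nabla v\|_\infty\|h\|_{H^{N-1}}+\|h\|_\infty\|v\|_{H^N}$, so the energy obeys a linear Gronwall inequality.

\begin{lemma}[\textbf{Local uniqueness}]\label{uniq}
Let $f_-\le f_+$ be Lipschitz. Let $(v,h)$ and $(\tilde v,\tilde h)$ be classical solutions of \eqref{vh} on the closure of $\{f_-(x)<t<f_+(x)\}$, whose difference has compact support. Suppose that they agree, together with $\nabla v$ and $\nabla\tilde v$, on the lower boundary, and that $W(\tilde v)|\nabla f_+|^2\le1$ on the upper boundary. Then they agree throughout.
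\end{lemma}

\begin{proof}
Let $e=|v-\tilde v|^2+|\nabla(v-\tilde v)|^2+W(\tilde v)|h-\tilde h|^2$. For some constant $c>0$,
\[
\partial_te-2\dv\big(W(\tilde v)(h-\tilde h)\nabla(v-\tilde v)\big)\le ce.
\]
Multiply by $\exp(-2ct)$ and integrate. The flux through the upper boundary is nonnegative, so $e=0$.
\end{proof}

Comparison with the zero solution shows that $(v,h)$ has bounded support on bounded time intervals.

To treat bounded amplitudes, choose a smooth $F^\flat$ that equals $F$ for $y\le3M$, is positive for $y\ge3M$, and is constant for large $y$. Let $(v^\flat,h^\flat)$ solve \eqref{vh} with $F^\flat$ in place of $F$ and with the same data. Let $V(t,x)$ solve $\partial_tV=F^\flat(V)$ with $V(0,x)=v_0(x)$.

\begin{lemma}[\textbf{Bounded amplitudes}]\label{moderate}
For small $\epsilon$, the solution $(v^\flat,h^\flat)$ exists on $[0,\bar T+2]\times\R^n$, and there
\[
|v^\flat-V|+|\nabla v^\flat|+|h^\flat|\le C_*\epsilon.
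\]
It equals $(v,h)$ on $\{v^\flat\le2M,\ t<T_*\}$. For $M/2\le y\le2M$, its level sets are graphs
\[
t=\T^\flat(y,x)=\mathring T(x)-w(y)+O_*(\epsilon).
\]
Call $x_0$ \emph{active} if $\T^\flat(M,x_0)\le\bar T$. For active $x_0$ and any fixed radius $r_0$,
\begin{equation}\label{slice}
\|\nabla\T^\flat(M,\cdot)\|_{H^{N-1}(B_{r_0}(x_0))}+\|G^\flat(M,\cdot)\|_{H^{N-1}(B_{r_0}(x_0))}\le C_*\epsilon,
\end{equation}
where $C_*$ also depends on $r_0$.
\end{lemma}

\begin{proof}
Fix any $x_0$. Cut off $v_0-v_0(x_0)$ and $\Delta\Phi_0$ outside a large ball about $x_0$. The resulting data are an $O_*(\epsilon)$ perturbation, in $H^N\times H^{N-1}$, of those of the bounded solution $(V(t,x_0),0)$. Small-data theory and finite propagation speed give existence.

They also show that, on any fixed ball about $x_0$, the difference $v^\flat-V(t,x_0)$ and $h^\flat$ are $O_*(\epsilon)$ in $H^N$ and $H^{N-1}$ respectively, uniformly in $t$. By the equations, the same holds when time derivatives are counted. In particular $\partial_tv^\flat\ge1/C_*$ where $v^\flat\ge1$. The level sets are thus graphs of slope $O_*(\epsilon)$, and Lemma \ref{uniq} gives the agreement with $(v,h)$.

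It remains to prove \eqref{slice}. Consider a cylinder over a larger ball that contains the levels $M/2\le y\le M$ and on which $v^\flat\ge1$. There $f=(\nabla v^\flat/\partial_tv^\flat,\,G^\flat)$ is $O_*(\epsilon)$ in the spacetime space $H^{N-1}\cap L^\infty$. A derivative at fixed $y$ has the form $\partial_i-f_i\partial_t$. Applying at most $N-1$ of these to $f$ gives products of derivatives of $f$ of total order at most $N-1$. By the Gagliardo--Nirenberg inequalities, they are $O_*(\epsilon)$ in spacetime $L^2$. Fubini's theorem then gives \eqref{slice}, on the larger ball, at some level $y'\in[M/2,M]$.

Now write the first equation of \eqref{H} as $\T_y=\mathcal Q(y,P,G)$ with $P=\nabla\T$. Then
\begin{equation}\label{first}
P_y=(\mathcal Q_P\cdot\nabla)P+\mathcal Q_G\nabla G,\qquad G_y=\dv P .
\end{equation}
Where $W|P|^2<1$ and $WG<F$, we have $\mathcal Q_G>0$, and $\operatorname{diag}(\Id,\mathcal Q_G)$ symmetrizes this system. It preserves $\operatorname{curl}P=0$, because the curl satisfies a linear transport equation. It also has the solution $(P,G)=0$. Small-data theory and local uniqueness carry the bound from $y'$ to $M$.
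\end{proof}

For active $x_0$, the \emph{cone solution} centered at $x_0$ is the solution of \eqref{sim} whose data at $s=0$ are those of $(\T^\flat,G^\flat)$. By \eqref{slice},
\begin{equation}\label{init}
X+\sup_\BB\big(|\xi|+|B|+|\gamma|\big)\le C_*\epsilon\qquad\text{at }s=0 .
\end{equation}

\begin{proposition}[\textbf{Cone solutions}]\label{cone}
\leavevmode
\begin{enumerate}
\item The cone solution exists for small $s$. If it is admissible on a bounded interval $[0,s_1)$, it extends beyond $s_1$.
\item Admissible cone solutions agree where their cones overlap. They agree with $(\T^\flat,G^\flat)$ for $y\le2M$.
\item An admissible cone solution defines a classical solution of \eqref{vh} on the region swept out by the points $(\T(s,x),x)$. It equals $(v,h)$ on the part of this region where $t<T_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{flux}, all characteristic speeds of \eqref{first}, measured in $(s,x)$, are smaller than the speed $\nu R\lambda$ at which the cone shrinks. Cones and their intersections are therefore domains of determinacy, which gives (2).

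For (1), extend the data slightly outside the ball, cut off $(P,G)$ there, solve \eqref{first}, and restrict to the cone. On a bounded $s$-interval, $d$ is bounded below. Admissibility then bounds the $H^N\times H^{N-1}$ norm, so this step can be repeated with a uniform time of existence.

For (3), $\T_s=wQ>0$, so Lemma \ref{hodo} produces the solution. For $0\le s\le s_1$, the region lies between the graphs of $f_-=\T^\flat(M,\cdot)$ and $f_+(x)=\T(S(x),x)$, where
\[
S(x)=\max\{s\le s_1:|x-x_0|\le R\lambda(s)\}.
\]
By \eqref{scales},
\[
\sqrt W\,|\nabla f_+|\le\sqrt{ad}\,\Big(|\xi|+\frac Q{\nu R}\Big)<1 .
\]
On the lower boundary, the two solutions agree for $t<T_*$ by Lemma \ref{moderate}. Apply Lemma \ref{uniq} to $\min(f_\pm,t')$ for each $t'<T_*$.
\end{proof}

\section{The main theorem}\label{S7}

\begin{theorem}[\textbf{Stable blowup}]\label{main}
Let $F$, $W$ and $N$ be as in Subsection \ref{SS:class}. Assume \eqref{small}, which holds in particular if $\omega\to0$. There is $\epsilon_0>0$ such that, for data satisfying \eqref{data} with $\epsilon\le\epsilon_0$, the following hold.
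\begin{enumerate}
\item \textbf{Lifespan.} $|T_*-\mathring T_*|\le C_*\epsilon$.
\item \textbf{Comparison with the ODE.} At all points with $t<T_*$ and $v\ge M$,
\begin{equation}\label{mainest}
\E\le C\omega(v),\qquad|t+w(v)-\mathring T(x)|\le C_*\epsilon .
\end{equation}
\item \textbf{The first singularity.} There is a nonempty compact set $\Sigma\subset\R^n$ such that the solution extends classically to a neighborhood of $(T_*,x)$ for every $x\notin\Sigma$. For $x\in\Sigma$, both $v(t,x)$ and $\max v(t,\cdot)$ are comparable to $(a/(T_*-t))^a$ as $t\uparrow T_*$. If $\omega\to0$, both ratios tend to $1$ and the blowup is of ODE type.
\item \textbf{The singular hypersurface.} Suppose that $W$ is bounded on $[1,\infty)$. Then there is a continuous function $T_{\rm sing}:\R^n\to[T_*,\bar T]$ such that the solution extends classically to $\{0\le t<T_{\rm sing}(x)\}$. On the nonempty open set $\{T_{\rm sing}<\bar T\}$, this function is $C^2$, and
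\[
|T_{\rm sing}-\mathring T|+|\nabla T_{\rm sing}|+|\nabla^2T_{\rm sing}|\le C_*\epsilon.
\]
Over that set, $w(v)=(1+O_*(\epsilon))(T_{\rm sing}(x)-t)$ wherever $v\ge M$, and $v\to\infty$ as $t\uparrow T_{\rm sing}(x)$.
\end{enumerate}
\end{theorem}

When $p=2$ and $\omega\to0$, integrating (3) gives $\Phi(t,x)\sim-\log(T_*-t)$ for $x\in\Sigma$. When $p=2$, part (4) shows that $\mathcal I=\exp(-\int_0^tv)$ is positive below the hypersurface $t=T_{\rm sing}(x)<\bar T$ and tends to zero on it.

\begin{proof}
Let $T>0$ be the supremum of the times $t'\le\min(T_*,\bar T)$ such that
\begin{equation}\label{BA}
\partial_tv>0\quad\text{and}\quad|\xi|+|B|+|\gamma|\le\delta\qquad\text{on }\{t<t',\ v\ge M\}.
\end{equation}
Before time $T$, once $v(\cdot,x)$ reaches $M$ it keeps increasing. Hence $v=v^\flat$ on $\{t<T,\ v\le M\}$. Let
\[
\Omega_s=\{x:v(t,x)=Me^{as}\text{ for some }t<T\}.
\]
These sets are open, they decrease with $s$, and their points are active. The function $\T(s,\cdot)$ is $C^2$ on $\Omega_s$ and tends to $T$ at $\partial\Omega_s$.

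\smallskip
\noindent\textbf{Step 1: estimates from the cones.}
Let $x_0\in\Omega_{s_1}$, and let $\tilde\T$ be the cone solution centered at $x_0$. As long as it is admissible, $\tilde\T(s,x)=\T(s,x)$ at all points of the cone with $x\in\Omega_s$. To see this, apply Proposition \ref{cone}(3) at the earlier of these two times, and use that both solutions increase strictly in $t$.

Thus \eqref{BA} improves the admissibility bound at $z=0$ from $2\delta$ to $\delta$ for $s\le s_1$. By \eqref{decay} and \eqref{init}, we also have $X\le C_*\epsilon$. By continuity and Proposition \ref{cone}(1), the cone solution is admissible on all of $[0,s_1]$. Proposition \ref{apriori} and \eqref{osc} now give, for all $s\ge0$ and $x,x'\in\Omega_s$,
\begin{gather}
B\le(\omega_0+C_*\epsilon)\Id,\qquad|B|+|\gamma|\le C_*\epsilon e^{s/2},\label{s1}\\
|B(s,x)-B(s,x')|\le C_*\epsilon\qquad\text{if }|x-x'|\le\lambda(s).\label{s2}
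\end{gather}

\smallskip
\noindent\textbf{Step 2: closing the bootstrap.}
By \eqref{Ts} and \eqref{BA}, $\partial_t[w(v)]=-1/Q\le-\frac12$ where $v\ge M$ and $t<T$. Since $w(v)$ stays positive until time $T$, we have $T-\T(s,x)\le2w(s)$ on $\Omega_s$. Therefore, for fixed $s$, the function
\[
f(z)=\frac{\T(s,\lambda z)-T}{w},\qquad z\in\lambda^{-1}\Omega_s,
\]
satisfies the hypotheses of Lemma \ref{glaeser}. Its gradient is $\xi$ and its Hessian is $B$. From \eqref{s1} and \eqref{s2},
\begin{equation}\label{s3}
|\xi|^2\le4\min\big(\omega_0+C_*\epsilon,\ C_*\epsilon e^{s/2}\big),\qquad B\ge-C_*\epsilon^{2/3}\Id .
\end{equation}
For small $\epsilon$, these bounds and \eqref{upper} give
\begin{equation}\label{s4}
|\xi|^2+|B|+|\gamma|\le C\omega_0=C\delta^3 .
\end{equation}
Hence $|\xi|+|B|+|\gamma|\le\delta/2$ and $\partial_tv\ge F(v)/2$.

Suppose that $T<\min(T_*,\bar T)$. The improved bounds hold at time $T$ by continuity where $v>M$, and by Lemma \ref{moderate} and \eqref{init} where $v=M$. By compactness, \eqref{BA} persists beyond $T$, which is a contradiction. So $T=\min(T_*,\bar T)$.

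\smallskip
\noindent\textbf{Step 3: proof of (1) and (2).}
By \eqref{Ecomp} and \eqref{s4}, $\E\le Cd\omega_0=C\omega$. By \eqref{s1} and \eqref{s3},
\[
|\partial_s(\T+w)|=w|Q-1|\le C_*\epsilon e^{-s/2}.
\]
At $s=0$, Lemma \ref{moderate} gives $\T+w=\mathring T+O_*(\epsilon)$. This proves \eqref{mainest} for $t<T$.

Consider a point $x$ at which $v_0$ is maximal. If $v(\cdot,x)$ reaches $M$ before time $T$, then \eqref{mainest} gives $T\le\mathring T_*+C_*\epsilon$. Otherwise Lemma \ref{moderate} gives the same bound. Thus $T<\bar T$, and so $T=T_*$.

We have $v\ge\min\mathcal K-C_*\epsilon$. If $v$ were bounded above, then \eqref{mainest} and Lemma \ref{moderate} would bound $\nabla v$ and $h$, contrary to \eqref{cont}. So $v$ is unbounded, and \eqref{mainest} gives $T_*\ge\mathring T_*-C_*\epsilon$.

\smallskip
\noindent\textbf{Step 4: proof of (3).}
Let $\hat w=w(\max(v,M))$. Where $v\ge M$, we have $|\partial_t\hat w|=1/Q\le2$ and $|\nabla\hat w|=w|\xi|/(\lambda Q)\le C_*$. So $\hat w$ extends to a Lipschitz function on $[0,T_*]\times\R^n$. Define $\Sigma=\{x:\hat w(T_*,x)=0\}$. It is compact and nonempty, because $v$ has bounded support and is unbounded. Where $v(t,x)\ge M$,
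\[
w(v(t,x))=\hat w(T_*,x)+\int_t^{T_*}\frac{\dd t'}{Q(t',x)},\qquad Q=1+O(\omega(v)).
\]
Applying this at $x\in\Sigma$ and at a maximum point of $v(t,\cdot)$ gives the stated rates.

Now let $x\notin\Sigma$. If $\hat w(T_*,x)=w(M)$, then $v^\flat$ provides the extension near $(T_*,x)$. Otherwise $\T(s,x)\to T_*$ as $s$ increases to some finite $s_1>0$. The cone solution centered at $x$ satisfies the improved bounds up to $s_1$, so it remains admissible slightly beyond. Proposition \ref{cone}(3) provides the extension.

\smallskip
\noindent\textbf{Step 5: proof of (4).}
Here $d\le C_*e^{-s}$, and $\Lambda$ increases to a finite limit. Take any active $x_0$. While its cone solution is admissible, \eqref{decay} and \eqref{growth} give $X+|B|+|\gamma|\le C_*\epsilon$. Hence $|\nabla_zQ|\le C_*\epsilon$. By \eqref{Ts},
\[
|\partial_s\nabla_x\T|=\frac w\lambda|\nabla_zQ|\le C_*\epsilon e^{-s/2}.
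\]
So $|\nabla_x\T|\le C_*\epsilon$, and $\sqrt{ad}\,|\xi|=\sqrt W|\nabla_x\T|\le C_*\epsilon$. All admissibility bounds are improved, and the cone solution exists for every $s\ge0$. Moreover $Q=1+O_*(\epsilon)$.

By Proposition \ref{cone}(2), these solutions fit together over the open set $\mathcal A=\{\T^\flat(M,\cdot)<\bar T\}$ and continue $v^\flat$ above the level $M$. By \eqref{Ts}, $\T$ converges uniformly on $\mathcal A$ to a limit $\T_\infty$, with $\T_\infty-\T=(1+O_*(\epsilon))w$. The last display shows that $\nabla\T$ converges uniformly. By \eqref{means}, $|\bar B'|\le C_*\epsilon e^{-s/8}$, uniformly in $x_0$. With \eqref{osc} and \eqref{decay}, this shows that $\nabla^2\T=B/(\omega_0\Lambda)$ converges uniformly as well.

Thus $\T_\infty\in C^2(\mathcal A)$, and it satisfies the stated bounds. It exceeds $\bar T$ near $\partial\mathcal A$. Put $T_{\rm sing}=\min(\T_\infty,\bar T)$ on $\mathcal A$ and $T_{\rm sing}=\bar T$ elsewhere. By Proposition \ref{cone}(3), the solution just constructed extends $(v,h)$, and $\min T_{\rm sing}=T_*$. Finally $\Phi=\Phi_0+\int_0^tv$ solves \eqref{wave}.
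\end{proof}

\section{Sharpness}\label{S8}

We now drop assumption \eqref{small}. Lemmas \ref{hodo}, \ref{uniq} and \ref{moderate} do not use it. In this section, the positive constants $c$ and $c'$ may depend on $F$, $W$ and $A$.

\begin{theorem}[\textbf{Necessity of the condition}]\label{sharp}
Let $A>0$. For small $\ell>0$ there are smooth compactly supported data with $0\le v_0\le A=v_0(0)$ that satisfy \eqref{data} with $\epsilon=O_*(\ell)$ and have the following properties.
\begin{enumerate}
\item The lifespan is finite. If the blowup is of ODE type, then $v(t,0)\uparrow\infty$, and for some $c_\ell>0$,
\[
\E(t,0)\ge c_\ell\,\omega(v(t,0))\qquad\text{for $t$ near }T_*.
\]
In particular, the blowup is not of ODE type unless $\omega\to0$.
\item Suppose that \eqref{small} holds. Consider any data sufficiently close to these in $C^\infty$, with support in a fixed large ball. Then for every $x\in\Sigma$, we have $\E(t,x)\ge c_\ell\,\omega(v(t,x))$ for $t$ near $T_*$.
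\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{sharp} together prove Theorem \ref{rough}. Part (2) also shows that, when $0<\limsup\omega<\omega_0$, there is stable blowup that is not of ODE type.

\begin{proof}
\textbf{Step 1: exact solutions and the data.}
The pair $\T=\tau(y)+\frac12q(y)|x|^2$, $G=G(y)$ solves \eqref{H} if
\begin{equation}\label{ode}
\tau'=\frac1{F-WG},\qquad q'=-2Wq^2\tau',\qquad G'=nq .
\end{equation}
In that case
\begin{equation}\label{Ty}
\T_y=\tau'\,(1-Wq^2|x|^2).
\end{equation}
Prescribe $(\tau,q,G)=(0,\ell^2,0)$ at $y=A$. For small $\ell$, the solution exists with $F>WG$ on $[A/2,y_\infty)$, where $y_\infty\le\infty$ is maximal. For $y\ge A$, the function $q$ is positive and decreasing, and
\begin{equation}\label{Gb}
n(y-A)q\le G\le n\ell^2y .
\end{equation}
If $y_\infty<\infty$, the Lipschitz function $F-WG$ vanishes at $y_\infty$. In that case $\tau\to\infty$ as $y\uparrow y_\infty$.

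On compact $y$-intervals, $\tau$, $q/\ell^2$ and $G/\ell^2$ depend smoothly on $\ell^2$ down to $\ell=0$. So there is $r>0$, independent of $\ell$, such that the exact solution is defined at $t=0$ for $|\ell x|\le4r$. There it has the form
\[
v=\phi_\ell(\ell x),\qquad h=\ell^2\psi_\ell(\ell x).
\]
The functions $\phi_\ell$ and $\psi_\ell$ are radial and smooth, uniformly in $\ell$, and $A/2\le\phi_\ell(x')\le A-c|x'|^2$. Let $\Psi_\ell$ be the smooth radial solution of $\Delta\Psi_\ell=\psi_\ell$ that vanishes at $0$. Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B_{3r}$ and supported in $B_{4r}$. Set
\[
\Phi_0(x)=(\chi\Psi_\ell)(\ell x),\qquad v_0(x)=(\chi\phi_\ell)(\ell x).
\]
Then \eqref{data} holds with $A_*=A/2$ and $\epsilon=O_*(\ell)$.

\smallskip
\noindent\textbf{Step 2: the solution is the exact one near the origin.}
There is $\sigma\in(0,1)$, independent of $\ell$, such that $\mathring T(x)\ge\mathring T_*+3\sigma$ for $|\ell x|\ge r$. Fix a large $M$ with $w(M)\le\sigma$, and put $T'=\min(T_*,\mathring T_*+\sigma)$. For small $\ell$, Lemma \ref{moderate} gives
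\begin{equation}\label{outer}
v=v^\flat\le M\qquad\text{for }t<T',\ |\ell x|\ge r .
\end{equation}
On the region $\{|\ell x|\le3r,\ 0\le t\le\T(2M,x)\}$, the exact solution is classical, its wave speed is bounded independently of $\ell$, and its level sets have slope $O_*(\ell)$. By Lemma \ref{uniq}, it equals $v^\flat$ on the part where $|\ell x|\le2r$. In particular it equals $v$ on the annulus $r\le|\ell x|\le2r$ for $t<T'$.

We claim that on the whole cylinder $\{t<T',\ |\ell x|\le2r\}$, the solution is the exact one, with $\partial_tv>0$. Suppose this holds for $t<t_1$, where $t_1<T'$. Then $\tau(v(t,x))\le t=\tau(v(t,0))$. So up to time $t_1$, the values of $v$ stay in a compact subset of $[A/2,y_\infty)$. Also $\T_y=1/\partial_tv$ stays bounded below, since $t_1<T_*$. By the implicit function theorem, the exact solution extends past $t_1$ on the cylinder. It agrees with $v$ on the annulus, and hence on the cylinder by Lemma \ref{uniq}. This proves the claim.

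\smallskip
\noindent\textbf{Step 3: $T'=T_*$.}
Let $M<y<y_\infty$ and $\tau(y)<t<T'$. By \eqref{outer} and the intermediate value theorem, $v(t,x)=y$ at some $x$ with $|\ell x|<r$. There $q|x|^2=2(t-\tau(y))$, and $\T_y>0$. So \eqref{Ty} gives
\begin{equation}\label{fold}
T'\le\tau(y)+\frac1{2W(y)q(y)}\qquad(M<y<y_\infty).
\end{equation}
Let $[A,y_1)$ be the maximal interval on which $Wq<1/\sigma$ and $WG<F/2$. Then $y_1\to\infty$ as $\ell\to0$. On this interval, $|(\log q)'|\le4/(\sigma F)$, so $q\ge c\ell^2$. By \eqref{Gb},
\[
\frac{WG}F\le c'\min\Big(\frac{\ell^2yW}F,\ \frac yF\Big).
\]
The right side tends to $0$ as $\ell\to0$, uniformly in $y\ge A$. Hence $\tau\le\mathring T_*+o(1)$ on $[A,y_1)$.

If $y_1=\infty$, the identity $t=\tau(v(t,0))$ gives $T'\le\mathring T_*+o(1)$. If $y_1<\infty$, then $y_1<y_\infty$ and $Wq=1/\sigma$ at $y_1$, so \eqref{fold} gives $T'\le\mathring T_*+\sigma/2+o(1)$. In both cases $T'<\mathring T_*+\sigma$. Therefore $T_*=T'<\infty$.

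\smallskip
\noindent\textbf{Step 4: proof of (1).}
We have $v(t,x)\le\max(M,v(t,0))$ for $t<T_*$. If the blowup is of ODE type, then $v(t,0)\uparrow\infty$ and $y_\infty=\infty$. On the axis, $\nabla v=0$ and $h=-G$. So $\E(t,0)$ is the value of $WG/F$ at $y=v(t,0)$.

This tends to zero, so $F\tau'$ is bounded on $[A,\infty)$. By \eqref{ode}, for $y\ge\max(A,1)$,
\[
\frac1{q(y)}=\ell^{-2}+2\int_A^yW\tau'\le C_\ell\Lambda(y).
\]
By \eqref{Gb}, $WG/F\ge c_\ell\,yW/(F\Lambda)=c_\ell\,\omega$ for large $y$.

\smallskip
\noindent\textbf{Step 5: proof of (2).}
Take $M$ large enough for Theorem \ref{main} as well, and fix a small $\ell$. That theorem applies to all nearby data. By \eqref{mainest}, every $x_0\in\Sigma$ satisfies $\mathring T(x_0)=\mathring T_*+O_*(\ell)$, and so $|\ell x_0|\le r$.

For the unperturbed data, Step 2 shows that each cone solution with $|\ell x_0|\le r$ starts with $X(0)=0$ and $\bar B(0)=\beta_0\Id$. Here $\beta_0=\omega_0\Lambda(M)q(M)\in(0,\omega_0/3)$. By continuous dependence of $v^\flat$ on the data, nearby data have $\bar B(0)\ge\frac12\beta_0\Id$ and have $X(0)$ as small as we wish, uniformly in such $x_0$.

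Let $x_0\in\Sigma$, so that its cone solution is admissible for all $s$. By \eqref{means}, the least eigenvalue $\beta_-$ of $\bar B$ satisfies
\[
\beta_-'\ge ad\,\beta_-(\omega_0-3\beta_-)-CX .
\]
The first term is nonnegative for $0\le\beta_-\le\omega_0/3$, and $\int_0^\infty X\le CX(0)$. Hence $\beta_-\ge\beta_0/4$ for all $s$. The second equation of \eqref{means}, with \eqref{osc} and \eqref{decay}, gives
\[
\liminf_{s\to\infty}\gamma\big|_{z=0}\ge n\beta_0/4.
\]
By \eqref{Ecomp}, $\E(t,x_0)\ge c_\ell\,\omega(v(t,x_0))$ for $t$ near $T_*$.
\end{proof}

\end{document}
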